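# The eigencurve at irregular weight one points, without regulator hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betina, Maksoud and Pozzi determined the local ring $\mathcal T$ of the eigencurve at a $p$-irregular weight one cusp form, assuming that two $p$-adic regulators are nonzero. We prove unconditionally that $\mathcal T$ is never Gorenstein. For all odd $p$, and for $p=2$ outside one degenerate icosahedral case, we prove that $\mathcal T$ is defined by the $2\times2$ minors of an explicit $2\times4$ matrix. We deduce its decomposition according to the roots of a quartic regulator, the exact conditions under which it consists of four étale branches, and, for odd $p$, the Hecke module structure of ordinary étale cohomology.

## 1. Introduction

Fix a prime $p$ and an embedding $\overline{\mathbb Q}\subset E=\overline{\mathbb Q}_p$. Let $f$ be a cuspidal newform of weight one and level $N$ prime to $p$, with Artin representation $\rho$ on $V\cong E^2$. Assume that $f$ is *irregular*, meaning that $\rho(\mathrm{Frob}_p)$ is a scalar $\alpha$.

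Let $(\mathcal T,\mathfrak m)$ be the completed local ring of the eigencurve of tame level $N$ at $f_\alpha=f(q)-\alpha f(q^p)$. It is finite flat over the completed local ring $\Lambda=E[[X]]$ of weight space. A *branch* is an irreducible component of $\operatorname{Spec}\mathcal T$. The ordinary line over the normalisation of a branch specialises to a line in $V$, called its *residual line*.

### 1.1. The regulators

Let $W=\operatorname{End}^0(V)$, with the form $\langle a,b\rangle=\operatorname{tr}(ab)$ and a $\overline{\mathbb Q}$-structure $W_{\overline{\mathbb Q}}$ coming from a model of $\rho$. Let $H$ be the field cut out by $W$, and $G=\operatorname{Gal}(H/\mathbb Q)$. The prime $p$ splits completely in $H$. Put
$$\mathcal U=(W_{\overline{\mathbb Q}}\otimes\mathcal O_H[1/p]^\times)^G .$$
The logarithm (with $\log_pp=0$) and the valuation give maps $\log,\operatorname{ord}:\mathcal U\to W$. By Dirichlet's theorem, $\operatorname{ord}$ maps onto $W_{\overline{\mathbb Q}}$ and its kernel is a line $\overline{\mathbb Q}\kappa_0$ [BMP, §2.2].

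Choose a linear section $w\mapsto\kappa_w$ respecting the decomposition of $W$ into irreducibles. Define $L\in W$ and $M\in\operatorname{End}(W)$ by
$$L=\log\kappa_0,\qquad Mw=\log\kappa_w .$$
For $v\in V$, let $n_v\in W$ be the nilpotent map $v'\mapsto\det(v,v')v$. Define the binary quartic
$$Q(v)=\det(L,\,n_v,\,Mn_v).$$
It is independent of the choices up to a nonzero scalar. Consider three conditions:

* **(sl)** $Q$ has four distinct zeros in $\mathbb P(V)$.
* **(res)** No $v\ne0$ satisfies $\langle L,n_v\rangle=\langle Mn_v,n_v\rangle=0$.
* **(reg)** Condition (res) holds and $\langle L,L\rangle\ne0$.

These are the conditions of [BMP, §§3–4], read homogeneously. Indeed, for $v=(1,S)$ the forms $Q(v)$, $\langle L,n_v\rangle$ and $\langle Mn_v,n_v\rangle$ are nonzero constant multiples of their polynomials $\mathrm Q$, $\mathrm P_L$ and $\mathrm P_M$.

### 1.2. Previous results

Bellaïche and Dimitrov [BD] proved that the eigencurve is smooth at regular weight one points. Betina and Dimitrov [BeD1] determined $\mathcal T$ for irregular forms with complex multiplication (CM), and showed that it is not Gorenstein.

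The other irregular forms have real multiplication (RM) or are exotic, meaning $G\cong A_4,S_4$ or $A_5$. For them, the best result I know is the following.

**Theorem** (Betina–Maksoud–Pozzi [BMP, Theorem A]). *If (sl) and (reg) hold, then*
$$\mathcal T\cong E[[X_1,\dots,X_4]]/(X_iX_j)_{i<j}, \tag{1}$$
*with $X\mapsto X_1+\dots+X_4$.*

They deduce the hypotheses from a $p$-adic four exponentials conjecture in the RM case, and from the weak $p$-adic Schanuel conjecture in the exotic case. Their results on the Gorenstein property, on étale cohomology, and on the conjecture of Darmon–Lauder–Rotger assume the same hypotheses.

### 1.3. New results

**Theorem 1.** *For every $p$ and every irregular $f$, the form $Q$ is nonzero and $\mathcal T$ is not Gorenstein.*

Together with [BD], this shows that at a $p$-stabilised weight one newform of level $N$, the eigencurve is Gorenstein if and only if it is smooth, if and only if the form is regular.

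Let $R$ be the universal deformation ring of $\rho$ on Artinian local $E$-algebras, for deformations unramified outside $Np\infty$ and with no condition at $p$. Write $\rho_R$ for the universal deformation. We will see that $S=R[[U-\alpha]]$ is a power series ring in four variables.

Choose $\gamma$ in the inertia group at $p$ and an arithmetic Frobenius $\phi$, corresponding to $1+2p$ and $p$ under local class field theory. Put
$$\Psi=\big(\ \rho_R(\gamma)-1\ \ \big|\ \ \rho_R(\phi)-U\ \big)\in M_{2\times4}(S),$$
and let $I_2(\Psi)$ be the ideal of its $2\times2$ minors. We must exclude one case:
$$p=2,\qquad G\cong A_5,\qquad\text{and}\qquad\langle L,L\rangle=0. \tag{$*$}$$
This case violates (reg), so it is also excluded in [BMP].

**Theorem 2.** *Assume that we are not in case $(*)$; for example, let $p$ be odd.*

1. *Sending $U$ to $U_p$ gives an isomorphism $S/I_2(\Psi)\cong\mathcal T$. The ring $\mathcal T$ has embedding dimension $4$ and Cohen–Macaulay type $3$.*
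2. *The residual lines of the branches are exactly the zeros of $Q$. For a zero $v$, let $\operatorname{Spec}\mathcal T_v$ be the union of the branches with residual line $v$. Then $\mathcal T$ is the fibre product over $E$ of the rings $\mathcal T_v$, and the embedding dimension of $\mathcal T_v$ is the multiplicity of $v$ in $Q$.*
3. *An isomorphism (1) of $E$-algebras exists if and only if (sl) holds.*
4. *Unless $L$ is an isotropic eigenvector of $M$, there is $\tau\in\mathfrak m$ such that*
$$\mathcal T=E+\tau B,\qquad B\cong E[[\tau]][\sigma]/(F).$$
*Here $F$ is a monic quartic reducing to a constant multiple of $Q(1,\sigma)$, in any basis with $Q(0,1)\neq0$. In particular, $\mathcal T$ then has multiplicity $4$.*
5. *One has $\operatorname{rank}_\Lambda\mathcal T\ge4$, with equality if and only if (res) holds. In that case the description in part 4 holds with $\tau=X$.*

So the full conclusion of [BMP, Theorem A] is *equivalent* to (sl) and (res). I do not prove these two transcendence statements. Theorem 2 describes $\mathcal T$ whether or not they hold.

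**Theorem 3.** *Let $f$ have RM, and let $p$ be any prime at which $f$ is irregular. There is an integer $n\ge2$ such that, as $\Lambda$-algebras,*
$$\mathcal T\cong A_n\times_EA_n,\qquad A_n=\Lambda[Z]/(Z^2-X^n).$$
*One has $n=2$ if and only if the $2\times2$ Gross–Stark matrix $M|_{L^\perp}$ has distinct eigenvalues.*

Let $\mathcal E$ be the generalised eigenspace of $f_\alpha$ in overconvergent weight one cusp forms. For odd $p$, let $\mathcal H$ be the completion at $f_\alpha$ of the ordinary étale cohomology of the tower $X_1(Np^r)$, normalised as in §5. Write $\rho_{\mathcal T}$ for the Galois representation over $\mathcal T$.

**Theorem 4.**

1. *Outside case $(*)$, the space $\mathcal E[\mathfrak m^2]$ has dimension $4$, and its subspace defined by $a_1=a_p=0$ is naturally isomorphic to $H^1(\mathbb Q,W)$. One has $\dim\mathcal E=4$ if and only if (res) holds. This is always so in the RM case.*
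2. *For every odd $p$, one has $\mathcal H\cong\rho_{\mathcal T}\otimes_{\mathcal T}P$, where $P=\operatorname{coker}(\Psi:\mathcal T^4\to\mathcal T^2)$. The eigenspaces $\mathcal H^\pm\cong P$ of complex conjugation are not free, $\mathcal H/\mathfrak m\mathcal H\cong\rho\oplus\rho$, and Ohta's filtration of $\mathcal H$ does not split over $\mathcal T$.*

Part 1 proves the four-dimensionality conjecture [DLR, Conjecture 4.1] for all RM forms. For exotic forms outside $(*)$, it proves it for the kernel of $\mathfrak m^2$. Part 2 makes [BMP, Theorem B] unconditional and identifies $\mathcal H^\pm$, which was left open there.

**Method and credit.** The slope $s$ of the ordinary line does not lie in $\mathcal T$, but it satisfies $s\mathfrak m\subset\mathfrak m$. It therefore acts on the tangent space of $\mathcal T$. The oldform $f(q^p)$ supplies one tangent vector, and repeated application of $s$ supplies more.

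The quartic and its relation to residual lines come from [BMP]. Adjoining a Frobenius eigenvalue to a deformation ring follows Snowden [Sn] and Calegari–Geraghty [CG]; the latter prove a mod $p$ multiplicity two theorem by patching. The use of $f(q^p)$ is a characteristic zero form of the "doubling" in [Wie] and [CG]. The parity relation in §5 is modelled on [KW]. We use no modularity lifting theorem and no hypothesis on $\rho$ modulo $p$.

## 2. The quartic is nonzero

The irreducible summands of $W$ are nontrivial, pairwise non-isomorphic and mutually orthogonal. The map $M$ preserves each of them. The vector $L$ lies in the summand $W_0$ containing the line fixed by complex conjugation. The dimension of $W_0$ is $1$ in the RM case, $2$ for CM without RM, and $3$ in the exotic case.

**Lemma 5.** *In $\overline{\mathbb Q}$-bases of the summands, the coordinates of $L$ in $W_0$ and the entries of the diagonal blocks of $M$ are linearly independent over $\overline{\mathbb Q}$. Moreover, $\langle L,L\rangle\ne0$ if $f$ is not exotic, or if $p=2$ and $G\cong A_4$ or $S_4$.*

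*Proof.* By Schur's lemma, these numbers are the logarithms of linearly independent elements in the nontrivial isotypic part of $\overline{\mathbb Q}\otimes H^\times$. By the Baker–Brumer theorem, the kernel of $\log_p$ on $\overline{\mathbb Q}\otimes H^\times$ is spanned by $p$. This gives the independence, as in [BMP, §2].

If $\dim W_0=1$, then $W_0$ has no nonzero isotropic vector. If $\dim W_0=2$, its isotropic lines are defined over $\overline{\mathbb Q}$, so they do not contain $L$.

If $G\cong A_4$ or $S_4$, then $W$ has a model $\mathbb Q^3$ given by rotations of the cube. In this model $\langle\ ,\ \rangle$ is proportional to a sum of three squares, and a multiple of $\kappa_0$ is rational. As $H\subset\mathbb Q_p$, the vector $L$ is proportional to a nonzero vector of $\mathbb Q_p^3$. A sum of three squares is anisotropic over $\mathbb Q_2$. ∎

Let $\mathbb L$ be the $\overline{\mathbb Q}$-span of $1$ and the $p$-adic logarithms of algebraic numbers. We use the following theorem of Roy [Roy, Theorem 4]. Let $Z\subset\mathbb L^d$ be a finite-dimensional $\overline{\mathbb Q}$-space contained in a $\mathbb C_p$-subspace $D\subset\mathbb C_p^d$. Then there is a surjection $t:\mathbb C_p^d\to\mathbb C_p^{d'}$, defined over $\overline{\mathbb Q}$ and with $d'>0$, such that
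$$\frac{\dim_{\overline{\mathbb Q}}t(Z)}{d'+\dim_{\overline{\mathbb Q}}t(Z)}\le\frac{\dim t(D)}{d'}\le\frac{\dim D}{d}.$$
If $D$ is a hyperplane with $D\cap\overline{\mathbb Q}^d=0$, the second inequality forces $t$ to be injective. For such $D$ we obtain
$$\dim_{\overline{\mathbb Q}}(D\cap\mathbb L^d)\le d(d-1). \tag{2}$$

**Proposition 6.** *The form $Q$ is not identically zero.*

*Proof.* Suppose that $Q=0$.

*The exotic case.* The form $\det(a,b,c)$ on $W$ is proportional to $\langle a,[b,c]\rangle$. Hence the plane $L^\perp$ contains the vectors
$$[w,L]\quad(w\in W_{\overline{\mathbb Q}}),\qquad[n_v,Mn_v]\quad(v\in V_{\overline{\mathbb Q}}).$$
Their coordinates lie in $\mathbb L$. By Lemma 5, we may compute the dimension of their $\overline{\mathbb Q}$-span by treating the twelve entries of $L$ and $M$ as indeterminates.

The linear maps $L\mapsto[w,L]$ span a space of dimension $3$. The linear maps $M\mapsto[n_v,Mn_v]$ span the image of a nonzero $\mathrm{SL}_2$-equivariant map out of the irreducible representation $\operatorname{Sym}^4V_{\overline{\mathbb Q}}$. This image has dimension $5$. Thus $\dim(L^\perp\cap\mathbb L^3)\ge8$. But $L^\perp$ has no nonzero algebraic vector by Lemma 5, so (2) bounds this dimension by $6$.

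*The other cases.* The quadratic form $w\mapsto\det(L,w,Mw)$ vanishes on the isotropic cone, so it is a multiple of $\langle w,w\rangle$. It also vanishes at $L$, and $\langle L,L\rangle\ne0$. So it is zero.

The two maps $W\to W/EL$ induced by $1$ and $M$ are therefore pointwise dependent. The first has rank $2$, so the second is a scalar multiple of it. Thus $(M-c)W\subset EL$ for some $c\in E$, and $M$ acts on $W_0^\perp$ as $c$.

If $\dim W_0=1$, two diagonal entries of $M$ are then equal, contradicting Lemma 5. If $\dim W_0=2$, then $c$ is the entry of $M$ on the line $W_0^\perp$. The line $EL\subset W_0$ has no nonzero algebraic vector, and it contains $L$ and both columns of $(M-c)|_{W_0}$. These are three $\overline{\mathbb Q}$-independent vectors of $\mathbb L^2$, contradicting (2). ∎

## 3. The matrix $\Psi$ to first order

By class field theory and the finiteness of the class group, $H^1(\mathbb Q,W)$ is the space of continuous $G$-equivariant homomorphisms $(H\otimes\mathbb Q_p)^\times\to W$ that kill $\mathcal O_H[1/p]^\times$. All these classes are unramified outside $p$.

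Since $p$ splits completely, an equivariant homomorphism is determined by its component at the chosen place,
$$u\mapsto a\log_pu+b\operatorname{ord}_pu\qquad(a,b\in W).$$
It kills the $p$-units if and only if $\langle a,\log\kappa\rangle+\langle b,\operatorname{ord}\kappa\rangle=0$ for all $\kappa\in\mathcal U$. This means $a\in L^\perp$ and $b=-M^*a$, where $M^*$ is the adjoint of $M$.

Hence $H^1(\mathbb Q,\operatorname{End}V)$ has dimension $3$, the third direction being cyclotomic. The global Euler characteristic formula gives $h^0-h^1+h^2=-2$, so the obstruction space vanishes. Thus $R$ is a power series ring in three variables, and $(S,\mathfrak n)$ is one in four. We take $X=\det\rho_R(\gamma)-1$ as the weight variable.

From now on, divide the two blocks of $\Psi$ by $\log_p(1+2p)$ and $\alpha$. This changes neither its ideal of minors nor its cokernel. The tangent space of $S$ and the linear part of $\Psi$ are then
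$$\mathfrak t=\{(a,x,y)\in L^\perp\oplus E\oplus E\},\qquad\Psi_1(a,x,y)=(\,a+x\mid-M^*a+y\,).$$
Here $x$ and $y$ are nonzero multiples of $dX$ and $dU$. The vector $t_0=(0,0,1)$ spans the kernel of the map from $\mathfrak t$ to the tangent space of $R$.

For $v\in V$, define $\Theta_v:\mathfrak t\to V^*\oplus V^*$ by composing both blocks of $\Psi_1(t)$ with $\det(v,\cdot)$.

**Lemma 7.**

1. *$\det\Theta_v$ is a nonzero constant times $Q(v)$.*
2. *For $v\ne0$, one has $\dim\ker\Theta_v\ge2$ if and only if $n_v,Mn_v\in EL$.*
3. *Condition (res) fails if and only if, for some $v\ne0$, the space $\ker\Theta_v$ contains a nonzero vector with $x=0$.*

*Proof.* Choose $v'$ with $\det(v,v')=1$, and note that $\det(v,av)=\langle a,n_v\rangle$. Evaluating the two components of $\Theta_v(a,x,y)$ on $v$ and $v'$ gives
$$\langle a,n_v\rangle,\qquad x+\det(v,av'),\qquad-\langle a,Mn_v\rangle,\qquad y-\det(v,(M^*a)v').$$
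Since $L^\perp$ is dual to $W/EL$, parts 1 and 2 follow.

A nonzero kernel vector has $a\ne0$. If it has $x=0$, then $a$ is traceless with image in $Ev$, so $a\in En_v$. Finally, $a=n_v$ comes from a kernel vector exactly when $\langle L,n_v\rangle=\langle n_v,Mn_v\rangle=0$, and then $x=0$. This proves part 3. ∎

By Proposition 6, we can choose a basis of $V$ with $Q(0,1)\ne0$. Let $z=(z_1,\dots,z_4)$ and $g=(g_1,\dots,g_4)$ be the rows of $\Psi$. By Lemma 7, the $z_i$ form a regular system of parameters of $S$. So
$$g=zJ\qquad\text{for some }J\in M_4(S).$$
Let $J_0=J\bmod\mathfrak n$. Identify $\mathfrak t$ with the space of row vectors $E^4$ by means of $dz$. The two rows of $\Psi_1(t)$ are then $t$ and $tJ_0$, and $\Theta_{(1,\sigma)}=J_0-\sigma$. In particular,
$$Q_0(\sigma):=\det(\sigma-J_0)$$
is a nonzero constant times $Q(1,\sigma)$.

**Lemma 8.** *The span $\mathfrak t'$ of the vectors $t_0J_0^i$, for $i\ge0$, has dimension at least $3$. It has dimension $4$ if $\langle L,L\rangle\ne0$.*

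*Proof.* For $t\in\mathfrak t'$, both rows of $\Psi_1(t)$ lie in $\mathfrak t'$. Since $\Psi_1(t_0)=(0\mid1)$, we have $\mathfrak t'=D\oplus E^2$ for a subspace $D\subset E^2$. Let $k=\dim D$.

The map $(a,x,y)\mapsto a+x$ has kernel $Et_0$. It sends $\mathfrak t'$ onto a space of dimension $k+1$, consisting of matrices with both rows in $D$. Therefore $k+1\le2k$, so $k\ge1$.

Suppose that $k=1$, say $D=E\eta$. Then every matrix with rows in $D$ has the form $a+x$ with $a\in L^\perp$, and so is orthogonal to $L$ for the trace form. This says that $\eta L=0$. Hence $\langle L,L\rangle=-2\det L=0$. ∎

## 4. The slope of the ordinary line

We recall the standard facts about $\mathcal T$; see [BMP, §5.2], [BeD2, Proposition 1.4] and [Wil]. The ring $\mathcal T$ is reduced, so its total ring of fractions $K$ is a product of fields. There is a deformation $\rho_{\mathcal T}$ of $\rho$ with $\operatorname{tr}\rho_{\mathcal T}(\mathrm{Frob}_\ell)=T_\ell$ for $\ell\nmid Np$. There is a $G_{\mathbb Q_p}$-stable line $V_K^+\subset K^2$ with unramified quotient, on which $\phi$ acts by $U_p$.

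We obtain a map $\pi:S\to\mathcal T$ with $\pi(U)=U_p$. The columns of $\pi(\Psi)$ lie in $V_K^+$.

**Lemma 9.** *The map $\pi$ is surjective, and the tangent space $\mathfrak t_{\mathcal T}\subset\mathfrak t$ contains $t_0$.*

*Proof.* Only the operators $U_\ell$ with $\ell\mid N$ are not visibly in the image; compare [BD, §7]. On an Artinian deformation of $\rho$, the eigenvalues of conjugation by $\mathrm{Frob}_\ell$ are roots of unity. So the monodromy operator at $\ell$ vanishes, and inertia has finite image.

In characteristic zero this gives $\rho_R|_{I_\ell}\cong\rho|_{I_\ell}\otimes R$. Every Hida family through $f_\alpha$ therefore has tame conductor $N$. By local–global compatibility and reducedness, $U_\ell$ is the trace of Frobenius on the inertia coinvariants. This is an average of traces of $\rho_{\mathcal T}$, so it lies in $\pi(R)$.

Next, $(U_p-\alpha)f(q^p)=f_\alpha$. So $f_\alpha+\epsilon f(q^p)$ is an ordinary eigenform over $E[\epsilon]/(\epsilon^2)$, with $U_p=\alpha+\epsilon$ and constant eigenvalues away from $p$. A deformation of $\rho$ is determined by its trace, so the associated deformation is trivial. The resulting tangent vector is a nonzero multiple of $t_0$. ∎

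We now omit $\pi$ from the notation. The $z_i$ generate $\mathfrak m$, so on each branch some $z_i$ is nonzero. Hence $V_K^+$ is spanned by a column vector $(1,s)$ with $s\in K$, and
$$sz=zJ\quad\text{in }K^4. \tag{3}$$
In particular $s\mathfrak m\subset\mathfrak m$. So $\mathfrak m$ is an ideal of the ring $B=\mathcal T[s]$, and
$$B/\mathfrak m\cong E[\sigma]/(h),\qquad s\mapsto\sigma,$$
for some polynomial $h$.

By (3), $\det(s-J)$ kills $\mathfrak m$, and so it is zero. Thus $B$ is finite over $\mathcal T$ and $Q_0(s)\in\mathfrak m$. We may therefore take $h$ to be a monic divisor of $Q_0$.

**Proposition 10.** *One has $\deg h\ge3$. If $\langle L,L\rangle\ne0$, then $h=Q_0$.*

*Proof.* Multiplication by $s$ acts on $\mathfrak m/\mathfrak m^2$. By (3), its transpose on $\mathfrak t_{\mathcal T}$ is $t\mapsto tJ_0$. Since $h(s)\in\mathfrak m$, the operator $h(J_0)$ kills $\mathfrak t_{\mathcal T}$. By Lemma 9 it kills $t_0$. So $\deg h\ge\dim\mathfrak t'$, and Lemma 8 applies. ∎

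For fractional ideals, write $(I:I')=\{c\in K:cI'\subset I\}$. The Cohen–Macaulay type of $\mathcal T$ is
$$r=\dim\operatorname{Ext}^1_{\mathcal T}(E,\mathcal T)=\dim(\mathcal T:\mathfrak m)/\mathcal T .$$

**Proof of Theorem 1.** Proposition 6 gives $Q\neq0$. Since $B\subset(\mathcal T:\mathfrak m)$, we have
$$r\ge\dim B/\mathcal T=\deg h-1\ge2.$$
So $\mathcal T$ is not Gorenstein. ∎

## 5. Duality for odd $p$

In this section $p$ is odd. Let $\omega=\operatorname{Hom}_\Lambda(\mathcal T,\Lambda)$ be the canonical module. Let $\mathcal H$ be the base change to $\mathcal T$ of the ordinary part of $\varprojlim_r H^1_{\text{ét}}(X_1(Np^r)_{\overline{\mathbb Q}},\mathbb Z_p)$. We twist its Galois action by a character so that $\mathcal H\otimes K\cong\rho_{\mathcal T}\otimes K$.

We use the following consequences of $\Lambda$-adic Eichler–Shimura theory and Poincaré duality.

* The module $\mathcal H$ is finite free over $\Lambda$, and $\mathcal H\cong\operatorname{Hom}_\Lambda(\mathcal H,\Lambda)$ as $\mathcal T$-modules.
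* The submodule $\mathcal H\cap V_K^+$ is isomorphic to $\mathcal T$, and the quotient by it is isomorphic to $\omega$.

These are due to Ohta [O1, O2]; see also [BMP, §7]. Cais [Ca, §1.2] treats all $p>2$, on the part where the diamond action of $\mu_{p-1}$ is nontrivial. Our point lies in that part, because it has weight one and level prime to $p$. Some of these statements are given after a faithfully flat extension of scalars. They descend to $\mathcal T$, because freeness of rank one descends for the submodule and for the $\Lambda$-dual of the quotient.

Put $P=\mathcal T+\mathcal Ts\subset K$. Since $\rho$ is irreducible, the image of $\rho_{\mathcal T}$ spans $M_2(\mathcal T)$. Hence $\mathcal H=Y\oplus Y\subset K^2$ for a fractional ideal $Y$.

The submodule $\mathcal H\cap V_K^+$ is isomorphic to $(Y:P)$. The map $(y_1,y_2)\mapsto y_2-sy_1$ identifies the quotient with $YP$. After scaling $Y$, we therefore have
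$$(Y:P)=\mathcal T,\qquad P\subset Y,\qquad\Omega:=YP\cong\omega .$$
We use standard properties of the canonical ideal [BH, §3.3]: it needs exactly $r$ generators, $(\Omega:\Omega)=\mathcal T$, and $I\mapsto(\Omega:I)$ preserves lengths of quotients. Put $\mu=\dim Y/\mathfrak mY$.

**Lemma 11.** *One has $r=2\mu-1$ and $\dim(Y:\mathfrak m)/Y=\mu$. If $\mu=2$, then $Y=P$.*

*Proof.* Self-duality and the Krull–Schmidt theorem give $(\Omega:Y)=cY$ for some $c\in K^\times$. Then
$$\mathcal T=(\Omega:YP)=(cY:P)=c\mathcal T,$$
so $(\Omega:Y)=Y$. It follows that $(Y:\mathfrak m)=(\Omega:\mathfrak mY)$, which gives the second formula. It also follows that $YY\subset\Omega=YP\subset YY$, so $\Omega=YY$.

Let $\overline P$ be the image of $P$ in $Y/\mathfrak mY$. Multiplication now induces a surjection
$$\overline P\otimes_EY/\mathfrak mY\longrightarrow\Omega/\mathfrak m\Omega. \tag{4}$$
In particular $\overline P\ne0$. So the first map in the exact sequence
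$$0\to\mathcal T\xrightarrow{(1,s)}Y\oplus Y\to\Omega\to0$$
is nonzero modulo $\mathfrak m$, and $r=2\mu-1$.

If $\mu=2$, then $r=3$, and (4) forces $\dim\overline P=2$. Nakayama's lemma gives $Y=P$. ∎

**Proposition 12.** *If $p$ is odd, then $h=Q_0$.*

*Proof.* Otherwise $\deg h=3$, and so $B=\mathcal T+\mathcal Ts+\mathcal Ts^2=PP$. We first show that $\mu\le2$.

The $E[\sigma]$-module $\mathfrak m/\mathfrak m^2$ has dimension at most $4$. By Lemmas 8 and 9, its minimal polynomial is $h$. So it is isomorphic to $E[\sigma]/(h)$, or to $E[\sigma]/(h)\oplus E[\sigma]/(\sigma-c)$ with $h(c)=0$. In both cases Nakayama's lemma gives a root $c$ of $h$ and elements $m_1,m_2$, possibly with $m_2=0$, such that
$$\mathfrak m=m_1B+m_2B,\qquad(s-c)m_2\in\mathfrak m^2 .$$
After adding a general multiple of $X^2$, we may assume that $m_1$ is not a zero divisor.

Since $\mathfrak m^2=m_1^2B+m_2\mathfrak m$, there are $b\in B$ and $s'\in s-c+\mathfrak m$ with
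$$s'm_2=bm_1^2 .$$

Let $C=(\mathcal T:\mathfrak m)$. As $\mathcal T$ is not a discrete valuation ring, $C=(\mathfrak m:\mathfrak m)$. Thus $C$ is a ring containing $B$, and $\dim C/\mathfrak m=r+1=2\mu$. For $\theta\in C$, write $\theta m_1=b_1m_1+b_2m_2$ with $b_i\in B$. Multiplying by $s'$ and cancelling $m_1$ gives
$$s'\theta=s'b_1+b_2bm_1\in s'B+\mathfrak m .$$
So multiplication by $s-c$ on $C/\mathfrak m$ has image $(s-c)(B/\mathfrak m)$, which has dimension $2$. Its kernel has dimension $2\mu-2$.

This kernel injects into $(Y:\mathfrak m)/Y$. Indeed, suppose that $\theta\in Y$ and $(s-c)\theta\in\mathfrak m$. Then $\theta\in(Y:P)=\mathcal T$. It is not a unit, because $s-c\notin\mathfrak m$, so $\theta\in\mathfrak m$. By Lemma 11 we get $2\mu-2\le\mu$, that is, $\mu\le2$.

Since $2\mu-1=r\ge2$, we have $\mu=2$. So $Y=P$ and $\Omega=PP=B$. Then $B\subset(\Omega:\Omega)=\mathcal T$, which contradicts $\deg h=3$. ∎

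## 6. Proof of Theorem 2

By Lemma 5 and Propositions 10 and 12, we have $h=Q_0$ outside case $(*)$. The finite $\mathcal T$-algebra $B$ is therefore a product $\prod_cB_c$ of local rings, indexed by the distinct roots $c$ of $Q_0$. Let $e_c$ be the multiplicity of $c$.

### Part 1

We use the Wiles–Lenstra numerical criterion [dSRS, Criterion I]. Let $\mathcal O$ be a complete discrete valuation ring. Let $D\to D'\to\mathcal O$ be surjections of complete Noetherian local $\mathcal O$-algebras, with $D'$ finite flat. Let $I$ and $I'$ be the kernels of the two maps to $\mathcal O$, and let $\eta$ be the image of $\operatorname{Ann}_{D'}I'$ in $\mathcal O$. If $I/I^2$ and $\mathcal O/\eta$ have the same finite length, then $D\to D'$ is an isomorphism.

Fix a root $c$, and put
$$\mathcal O=E[[\sigma-c]],\qquad D=S[[\sigma-c]]/(\sigma z_i-g_i)_{1\le i\le4},\qquad D'=\mathcal O\times_{\mathcal O/(Q_0)}B_c .$$
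The maps $D\to\mathcal O$, given by $z\mapsto0$, and $D\to B_c$, given by $\sigma\mapsto s$, are surjective. Since $B_c/\mathfrak mB_c=\mathcal O/(Q_0)$, they combine to a surjection $D\to D'$.

For general $\lambda\in E$, the element $\sigma-c+\lambda X$ is not a zero divisor in $D'$. Make $D$ an $\mathcal O$-algebra by sending the uniformiser $\sigma-c$ to this element. Then all the maps are $\mathcal O$-linear, and $D'$ is finite flat.

The module $I/I^2$ is the cokernel of $\sigma-J_0$ on $\mathcal O^4$, so it has length $e_c$. The annihilator of $I'=0\times\mathfrak mB_c$ is $Q_0\mathcal O\times0$, so $\mathcal O/\eta$ also has length $e_c$. Hence $D\cong D'$.

The element $\det(\sigma-J)$ maps to $(Q_0,0)$, which generates the kernel of $D'\to B_c$. Taking the product over $c$, we obtain an isomorphism of finite $S$-algebras
$$S[\sigma]\big/\big(\sigma z_i-g_i,\ \det(\sigma-J)\big)\cong B. \tag{5}$$

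It remains to eliminate $\sigma$. Write $I_2=I_2(\Psi)=(z_ig_j-z_jg_i)$. The relations among the $z_i$ are generated by the Koszul relations, so $z_i\mapsto g_i$ defines an $S$-linear map $\mathfrak n\to\mathfrak n/I_2$. It sends $z_ig_j-z_jg_i$ to $g_ig_j-g_jg_i=0$. It therefore defines an endomorphism $\sigma$ of $\mathfrak n/I_2$.

The operators $\sigma z_i-g_i$ kill this module, and so does $\det(\sigma-J)$ by Cayley–Hamilton. By (5), $\mathfrak n/I_2$ is a $B$-module. Hence
$$\mathfrak n\cdot\ker\pi\subset I_2.$$
So the kernel of $S/I_2\to\mathcal T$ has finite length, and $I_2$ has height $3$.

By the theorem of Eagon and Northcott [EN], $S/I_2$ is then Cohen–Macaulay of dimension one, with a minimal free resolution of ranks $1,6,8,3$. It has no nonzero submodule of finite length, so $S/I_2\cong\mathcal T$. The type is $3$, and the embedding dimension is $4$ because $I_2\subset\mathfrak n^2$. In particular $\mathfrak t_{\mathcal T}=\mathfrak t$.

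### Part 2

Put $\mathfrak m_c=\mathfrak mB_c$. Since $\mathfrak m$ is an ideal of $B$, we have $\mathfrak m=\prod_c\mathfrak m_c$. So $\mathcal T=E+\mathfrak m$ is the fibre product over $E$ of the rings $E+\mathfrak m_c$.

The branches of $E+\mathfrak m_c$ are those on which $s$ specialises to $c$, that is, those with residual line $(1,c)$. The space $\mathfrak m_c/\mathfrak m_c^2$ is the generalised $c$-eigenspace of $s$ on $\mathfrak m/\mathfrak m^2$. The characteristic polynomial of $s$ is $Q_0$, so this space has dimension $e_c$.

### Part 3

Under (sl), part 2 exhibits $\mathcal T$ as a fibre product of four power series rings in one variable. This is (1).

Conversely, suppose that (1) holds, and let $\widetilde{\mathcal T}$ be the normalisation. Then $E[\sigma]/(Q_0)=B/\mathfrak m$ embeds in $\widetilde{\mathcal T}/\mathfrak m=E^4$. So $Q_0$ is squarefree.

### Part 4

By Lemma 7(2), the hypothesis says that every eigenspace of $J_0$ is a line. So $\mathfrak m/\mathfrak m^2$ is a cyclic $E[s]$-module, and $\mathfrak m=\tau B$ for some $\tau$, necessarily not a zero divisor.

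Since $B/\tau B=E[\sigma]/(Q_0)$, the ring $B$ is free over $E[[\tau]]$ with basis $1,s,s^2,s^3$. This gives the description. For $j\ge1$, the space $\mathfrak m^j/\mathfrak m^{j+1}\cong B/\tau B$ has dimension $4$, so the multiplicity is $4$.

### Part 5

We have
$$\operatorname{rank}_\Lambda\mathcal T=\operatorname{rank}_\Lambda B=\dim B/XB\ge\dim B/\mathfrak m=4.$$
Equality holds if and only if $\mathfrak m=XB$, that is, if and only if $X$ generates $\mathfrak m/\mathfrak m^2$ over $E[s]$. Dually, this says that no eigenvector of $J_0$ has $x=0$. By Lemma 7(3), this is (res). The proof of part 4 then applies with $\tau=X$. ∎

## 7. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Let $\varepsilon$ be the character of the real quadratic field. Use a basis in which $\rho$ is diagonal on $\ker\varepsilon$. Then $W_0=EL$ consists of the diagonal traceless matrices, and $L^\perp$ is spanned by
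$$e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad e'=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
For $v=(v_1,v_2)$ we have $n_v\equiv v_1^2e-v_2^2e'$ modulo $EL$.

Neither $e$ nor $e'$ is an eigenvector of $M_1=M|_{L^\perp}$. If $L^\perp$ is irreducible, this holds because all entries of $M_1$ are nonzero, by Lemma 5. Otherwise $L^\perp$ is the sum of two non-isotropic lines on which $M_1$ has distinct eigenvalues, whereas $e$ and $e'$ are isotropic.

If $\langle L,n_v\rangle=0$, then $n_v$ is a multiple of $e$ or $e'$. By the previous paragraph, $\langle Me,e\rangle$ and $\langle Me',e'\rangle$ are nonzero. So (res) holds, as also shown in [BMP], and $\mathfrak m=XB$.

The zeros of $Q$ are the $v$ for which $v_1^2e-v_2^2e'$ is an eigenvector of $M_1$. If $M_1$ has distinct eigenvalues, there are four zeros. Theorem 2 then gives the result with $n=2$, since $A_2=\Lambda\times_E\Lambda$.

Otherwise $M_1$ has a single eigenline, and $Q$ has two double zeros $(1,\pm c)$ with $c\ne0$. Each $B_{\pm c}$ is local, reduced and free of rank two over $\Lambda$. So it has the form $\Lambda[y]/(y^2-X^{k_\pm})$ with $k_\pm\ge1$. Taking $Z=Xy$ gives
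$$E+XB_{\pm c}\cong A_{k_\pm+2}.$$

It remains to show that $k_+=k_-$. Conjugation by $\delta=\operatorname{diag}(1,-1)$ carries $\rho\otimes\varepsilon$ to $\rho$. So $R$ has a $\Lambda$-linear involution $\iota$ with $\iota(\rho_R)=\tilde\delta(\rho_R\otimes\varepsilon)\tilde\delta^{-1}$, where $\tilde\delta$ lifts $\delta$. Extend it by $\iota(U)=U$. Since $\varepsilon$ is trivial at $p$,
$$\iota(\Psi)=\tilde\delta\,\Psi\operatorname{diag}(\tilde\delta^{-1},\tilde\delta^{-1}).$$
By Theorem 2(1), $\iota$ induces an automorphism of $\mathcal T$. It acts on residual lines through $\delta$, so it exchanges the two factors. Thus $k_+=k_-$, and the result holds with $n\ge3$. ∎

**Proof of Theorem 4.** For part 1, Hida duality [BMP, §6.2] identifies $\mathcal E$ with the dual of $\mathcal T/X\mathcal T$, through the pairing $(T,f')\mapsto a_1(Tf')$. The statement on $\dim\mathcal E$ is therefore Theorem 2(5), and (res) was just verified in the RM case.

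The space $\mathcal E[\mathfrak m^2]$ is dual to $\mathcal T/(X,\mathfrak m^2)=S/(X,\mathfrak n^2)$, which has dimension $4$. Its elements with $a_1=a_p=0$ are the tangent vectors with $x=y=0$. These form $H^1(\mathbb Q,W)$.

For part 2, Theorem 2 gives $r=3$. So $Y=P$ by Lemma 11, and $\mathcal H\cong\rho_{\mathcal T}\otimes P$. Since $s\notin\mathcal T$, the surjection $\mathcal T^2\to P$ given by $(y_1,y_2)\mapsto y_2-sy_1$ has kernel $\mathfrak m\cdot(1,s)$. This is the column span of $\Psi$, so $P\cong\operatorname{coker}\Psi$.

The module $P$ has generic rank one and needs two generators. As $\rho$ is odd, the assertions on $\mathcal H^\pm$ and $\mathcal H/\mathfrak m\mathcal H$ follow.

If the filtration split, $\mathcal T$ would be a direct summand of $P\oplus P$, and hence of $P$ by Krull–Schmidt. Since $P$ is torsion-free of rank one, this would give $P\cong\mathcal T$, a contradiction. ∎
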